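\documentclass[11pt]{article}
\usepackage[total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\nd}{\overline d}
\newcommand{\ccr}{\chi_{\mathrm{cr}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{One degree condition for Ore-type and degree sequence tiling theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hajnal--Szemer\'edi theorem has an Ore-type version, a degree sequence version and a Ramsey--Tur\'an version. We give one condition that asymptotically contains all three. If $r\ge4$, $n$ is a large multiple of $r$, and every independent set $I$ of an $n$-vertex graph $G$ contains a vertex of degree at least $(1-2/r)n+|I|+o(n)$, then $G$ has a $K_r$-factor. The bound is asymptotically sharp for every size of $I$. We also prove analogues for arbitrary graphs $H$. They unify the Ore-type and degree sequence versions of Koml\'os's tiling theorem, and they give $H$-factors whenever $\chi(H)\ge4$.
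\end{abstract}

\section{Introduction}

\subsection{Minimum degree conditions for tilings}

A set of vertex-disjoint copies of a graph $H$ in a graph $G$ is an \emph{$H$-tiling}, and its members are \emph{tiles}. A tiling that leaves no vertex uncovered is an \emph{$H$-factor}. For cliques, the minimum degree that forces a factor has been known since 1970.

\begin{thm}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:HS}
Let $r\mid n$. Every $n$-vertex graph of minimum degree at least $(1-1/r)n$ has a $K_r$-factor.
\end{thm}

Let $H$ have $h$ vertices and chromatic number $r\ge2$, and let $\sigma$ be the least size of a color class in a proper $r$-coloring of $H$. Its \emph{critical chromatic number} is
\[
\ccr(H)=\frac{(r-1)h}{h-\sigma}\in(r-1,r].
\]
Koml\'os~\cite{Kom} proved that minimum degree $(1-1/\ccr(H))n$ forces an $H$-tiling that misses $o(n)$ vertices. Shokoufandeh and Zhao~\cite{SZ} reduced the number of missed vertices to a constant.

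For $r\ge3$, write $\mathrm{hcf}(H)=1$ if the differences between the sizes of two color classes, taken over all proper $r$-colorings of $H$, have greatest common divisor $1$. Put $\chi^*(H)=\ccr(H)$ in this case, and $\chi^*(H)=r$ otherwise. K\"uhn and Osthus~\cite{KO} showed that the minimum degree threshold for $H$-factors is $(1-1/\chi^*(H))n+O(1)$.

\subsection{Weaker degree conditions for tilings}

These theorems have been extended in three directions, each of which allows vertices of smaller degree. The first is an \emph{Ore-type} condition.

\begin{thm}[Kierstead and Kostochka~\cite{KK}]\label{thm:KK}
Let $r\mid n$. An $n$-vertex graph has a $K_r$-factor if any two nonadjacent vertices have degree sum at least $2(1-1/r)n-1$.
\end{thm}

\begin{thm}[K\"uhn, Osthus, and Treglown~\cite{KOT}]\label{thm:KOT}
Fix $H$. If any two nonadjacent vertices of an $n$-vertex graph have degree sum at least $2(1-1/\ccr(H))n$, then some $H$-tiling misses only $o(n)$ vertices.
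\end{thm}

Gao, Guo, Wang, and Zhang~\cite{GGWZ} recently replaced $o(n)$ by a constant in Theorem~\ref{thm:KOT}.

The second direction concerns the degree sequence $d_1\le\dots\le d_n$. Balogh, Kostochka, and Treglown~\cite{BKT} conjectured a degree sequence version of Theorem~\ref{thm:HS}; see~\cite{Tri} for triangles. It is known asymptotically for all $r$, and Koml\'os's theorem has a similar extension.

\begin{thm}[Treglown~\cite{Tre}]\label{thm:Tre}
Fix $r$ and $\eps>0$, and let $n$ be a large multiple of $r$. An $n$-vertex graph has a $K_r$-factor if $d_i\ge(1-2/r+\eps)n+i$ for all $i\le n/r$.
\end{thm}

\begin{thm}[Hyde, Liu, and Treglown~\cite{HLT}]\label{thm:HLT}
Fix $H$, and write $\ccr(H)=\chi(H)-1+a$. If an $n$-vertex graph satisfies $d_i\ge\bigl(1-\frac{1+a}{\ccr(H)}\bigr)n+ai$ for all $i\le n/\ccr(H)$, then some $H$-tiling misses only $o(n)$ vertices.
\end{thm}

With $\chi^*$ in place of $\ccr$ and an additional $\eps n$, the same condition forces an $H$-factor. This is due to Treglown~\cite{Tre} and to Hyde and Treglown~\cite{HT}.

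The third direction is of \emph{Ramsey--Tur\'an type}. Balogh, Molla, and Sharifzadeh~\cite{BMS} showed that minimum degree $(1/2+\eps)n$ forces a triangle factor when $\alpha(G)=o(n)$. For larger cliques the answer is as follows.

\begin{thm}[Knierim and Su~\cite{KS}]\label{thm:KS}
For $r\ge4$ and $\eps>0$ there is $\gamma>0$ such that, if $n$ is a large multiple of $r$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-2/r+\eps)n$ and $\alpha(G)\le\gamma n$ has a $K_r$-factor.
\end{thm}

For perfect matchings, Ore's condition is a special case of P\'osa's degree sequence condition. This fails for larger cliques; see also the discussion in~\cite{CDKWY}. For example, let $r\ge4$ and delete from $K_n$ the edges of two disjoint complete bipartite graphs with sides of size $0.6n/r$ and $1.2n/r$. The resulting graph is covered by Theorem~\ref{thm:KK} but not by Theorem~\ref{thm:Tre}. In the other direction, Theorem~\ref{thm:Tre} allows two nonadjacent vertices of degree $(1-1.5/r)n$.

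This leaves the problem of finding one condition from which these theorems follow. We solve it asymptotically. It suffices to bound the degree of just one vertex in each independent set, by an amount that grows with the set. Independent sets, and the sparse sets defined below, are always nonempty.

\begin{thm}\label{thm:clique}
For $r\ge2$ and $\eps>0$ there are $C$ and $n_0$ such that the following holds. Let $G$ be an $n$-vertex graph in which every independent set $I$ contains a vertex $v$ with
\begin{equation}\label{eq:main}
d(v)\ge\Bigl(1-\frac2r+\eps\Bigr)n+|I|.
\end{equation}
\begin{enumerate}[{\rm(i)}]
\item Some $K_r$-tiling of $G$ misses at most $C$ vertices.
\item If $r\ge4$, $r\mid n$ and $n\ge n_0$, then $G$ has a $K_r$-factor. The same holds for $r=3$ if, in addition, $\delta(G)\ge(1/2+\eps)n$ or at least $\eps n$ vertices have degree at least $(2/3+\eps)n$.
\end{enumerate}
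\end{thm}

Two disjoint cliques show that $r=3$ needs an extra assumption. In Section~\ref{sec:remarks} we show that \eqref{eq:main} is sharp up to $\eps n$ for each size of $I$.

For general $H$ we impose the condition on sparse sets. A set $I$ is \emph{$\eta$-sparse} if it spans at most $\eta|I|^2$ edges.

\begin{thm}\label{thm:almost}
Let $\chi(H)=r\ge2$ and $\ccr(H)=r-1+a$. For every $\eta>0$ there are $\beta>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and $\xi\ge0$. Suppose that every $\eta$-sparse set $I$ of size at least $\beta n$ in an $n$-vertex graph $G$ contains a vertex $v$ with
\[
d(v)\ge\Bigl(1-\frac{1+a}{\ccr(H)}-\xi\Bigr)n+a|I|.
\]
Then some $H$-tiling of $G$ misses at most $(\eta+r^2\xi/a)n$ vertices.
\end{thm}

\begin{thm}\label{thm:perfect}
Let $\chi(H)=r\ge4$, $\chi^*(H)=r-1+a$ and $\eps>0$, and let $n$ be a sufficiently large multiple of $|H|$. Suppose that every $\eps$-sparse set $I$ in an $n$-vertex graph $G$ contains a vertex $v$ with
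\[
d(v)\ge\Bigl(1-\frac{1+a}{\chi^*(H)}+\eps\Bigr)n+a|I|.
\]
Then $G$ has an $H$-factor.
\end{thm}

\subsection{Notation}

Every vertex counts as a non-neighbor of itself, so a vertex $v$ of an $n$-vertex graph has $\nd(v)=n-d(v)$ non-neighbors. For disjoint sets $A$ and $B$, let $\overline e(A,B)$ be the number of non-edges between them. An \emph{$r$-clique} is a set of $r$ pairwise adjacent vertices. For $0<a\le1$, define
\[
\rho_a(G)=\max_{I\text{ independent}}\Bigl(a|I|+\min_{v\in I}\nd(v)\Bigr),\qquad \rho(G)=\rho_1(G).
\]
The hypothesis of Theorem~\ref{thm:clique} says that $\rho(G)\le(2/r-\eps)n$. Deleting vertices does not increase $\rho_a$. Also, $\nd(v)<\rho_a(G)$ for every $v$, and $2\alpha(G)\le\rho(G)$.

A \emph{link} of two distinct vertices is an $(r-1)$-clique in their common neighborhood, and the vertices are \emph{linked} if they have one. We write $x\ll y$ to mean that $x$ is sufficiently small in terms of $y$. The constants $\eps$ and $\eta$ may always be assumed to be less than $1$.

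\subsection{Consequences and structure of the paper}

Theorem~\ref{thm:clique} clearly contains the two Ramsey--Tur\'an results. It also contains Theorem~\ref{thm:Tre} for $r\ge3$. Indeed, every set $I$ has a vertex of degree at least $d_{|I|}$, and the hypothesis of that theorem excludes independent sets larger than $n/r$.

Next suppose that nonadjacent vertices have degree sum at least $2(1-1/r+\eps)n$. Distinct vertices $x,y$ of an independent set $I$ satisfy
\[
\nd(x)+|I|\le\nd(x)+\nd(y)\le(2/r-2\eps)n.
\]
This also deals with $I=\{x\}$, except in the trivial case $\nd(x)=1$. The vertices of degree below $(1-1/r+\eps)n$ form a clique, which gives the extra assumption for $r=3$ when $\eps$ is small. So we obtain the asymptotic form of Theorem~\ref{thm:KK} for $r\ge3$.

Now put $\chi=\ccr(H)$, and let $I$ be an $\eta$-sparse set of linear size. Fix $t\ge2$, and suppose that every independent set of size $t$ contains a vertex with $\nd(v)\le n/\chi$. For $t=2$ this is weaker than the hypothesis of Theorem~\ref{thm:KOT}. If $\eta\ll1/t$, then by Tur\'an's theorem at least half the vertices of $I$ have $\nd(v)\le n/\chi$. One of them has at most $4\eta n$ neighbors in $I$, so $|I|\le n/\chi+4\eta n$. Hence Theorem~\ref{thm:almost} applies with $\xi=4\eta$. This extends Theorem~\ref{thm:KOT} to degree sums over any fixed number of independent vertices.

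Under the hypothesis of Theorem~\ref{thm:HLT}, fewer than $n/\chi$ vertices have $\nd(v)>n/\chi+1$. Counting edges in $I$ gives $|I|\le n/\chi+2\sqrt\eta\,n$, so Theorem~\ref{thm:almost} applies with $\xi=3\sqrt\eta$. In the same way, Theorem~\ref{thm:perfect} contains the $H$-factor theorems of~\cite{HT,Tre} for $\chi(H)\ge4$.

There is also a consequence for coloring. King~\cite{King} conjectured that every graph $F$ satisfies $\chi(F)\le\max_v\lceil(d(v)+1+\omega(v))/2\rceil$, where $\omega(v)$ is the order of a largest clique containing $v$. This strengthens Reed's conjecture~\cite{Reed}. The next bound implies King's up to an additive $o(n)$.

\begin{cor}
For $\eps>0$ and large $n$, every $n$-vertex graph $F$ satisfies
\[
\chi(F)\le\frac12\max_{K\text{ a clique}}\Bigl(|K|+1+\min_{v\in K}d_F(v)\Bigr)+\eps n.
\]
\end{cor}

\begin{proof}
The maximum equals $\rho=\rho(\overline F)$. Put $k=\lceil(\rho+\eps n)/2\rceil\le2n$ and $r=\lceil2/\eps\rceil+2$. Add $rk-n$ universal vertices to $\overline F$, which does not change $\rho$. As $\rho\le2k-\eps n\le(2/r-\eps/(2r))rk$, Theorem~\ref{thm:clique} partitions the new graph into $k$ cliques.
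\end{proof}

Section~\ref{sec:tools} collects our tools, and Section~\ref{sec:sketch} outlines the arguments. Theorems~\ref{thm:clique}, \ref{thm:almost} and~\ref{thm:perfect} are proved in Sections~\ref{sec:clique}, \ref{sec:almost} and~\ref{sec:perfect}, respectively.

\section{Tools and optimal cliques}\label{sec:tools}

\subsection{Absorption and regularity}

Fix an $h$-vertex graph $H$. A set $A\subseteq V(G)$ is \emph{$\zeta$-absorbing} if $G[A\cup L]$ has an $H$-factor whenever $L\subseteq V(G)\setminus A$, $|L|\le\zeta n$ and $h$ divides $|A\cup L|$.

\begin{lemma}[Nenadov and Pehova~\cite{NP}]\label{lem:NP}
For all $t\in\mathbb N$ and $\gamma>0$ there is $\zeta>0$ such that the following holds for large $n$. Suppose that for every $h$-set $T$ in an $n$-vertex graph $G$ there are at least $\gamma n$ disjoint sets $A_T\subseteq V(G)\setminus T$ of size $ht$ such that $G[A_T]$ and $G[A_T\cup T]$ have $H$-factors. Then $G$ has a $\zeta$-absorbing set of size at most $\gamma n$.
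\end{lemma}

An \emph{$(x,y)$-connector} is a set $S\subseteq V(G)\setminus\{x,y\}$ such that both $G[S\cup\{x\}]$ and $G[S\cup\{y\}]$ have $H$-factors. The following way of building absorbers from connectors goes back to Lo and Markstr\"om~\cite{LM}.

\begin{cor}\label{cor:absorb}
For all $t\in\mathbb N$ and $\gamma\in(0,1/2]$ there is $\zeta>0$ such that the following holds for large $n$. Suppose that, whenever $|W|\le\gamma n$, any two vertices of $G-W$ have a connector of size at most $t$ in $G-W$. Then $G$ has a $\zeta$-absorbing set of size at most $\gamma n$.
\end{cor}

\begin{proof}
Each such $G-W$ contains a copy of $H$. Given $T=\{x_1,\dots,x_h\}$, choose a copy of $H$ on new vertices $y_1,\dots,y_h$. Then choose disjoint $(x_j,y_j)$-connectors avoiding all these vertices. The union of the copy and the connectors, padded with further copies of $H$ to size $h(t+1)$, is a set $A_T$ as in Lemma~\ref{lem:NP}. We can greedily find $\gamma n/(2h(t+1))$ disjoint sets of this kind.
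\end{proof}

The Regularity Lemma is needed only for Theorems~\ref{thm:almost} and~\ref{thm:perfect}. A pair $(A,B)$ is \emph{$\nu$-regular} if all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|>\nu|A|$ and $|B'|>\nu|B|$ have edge density within $\nu$ of that of $(A,B)$.

\begin{lemma}[{\bf Regularity Lemma, degree form}; see~\cite{KSi}]\label{lem:reg}
For $\nu>0$ there is $M$ such that the following holds for every $\mu\in[0,1]$ and every large $n$-vertex graph $G$. There are a spanning subgraph $G'$ and a partition $V_0,V_1,\dots,V_\ell$ of $V(G)$, with $\ell\le M$, such that
\begin{itemize}
\item $|V_0|\le\nu n$, and $V_1,\dots,V_\ell$ are independent in $G'$ and have the same size $N$;
\item $d_{G'}(v)>d_G(v)-(\mu+\nu)n$ for all $v$;
\item in $G'$, each pair $(V_i,V_j)$ with $1\le i<j\le\ell$ is $\nu$-regular, with density $0$ or more than $\mu$.
\end{itemize}
\end{lemma}

The \emph{reduced graph} $R$ has the \emph{clusters} $V_1,\dots,V_\ell$ as vertices, and the pairs of positive density in $G'$ as edges. For every $v\in V_i$,
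\begin{equation}\label{eq:Rdeg}
\nd_R(V_i)/\ell\le\nd_G(v)/n+\mu+2\nu.
\end{equation}
We use the Key Lemma of~\cite{KSi} in the following form.

\begin{lemma}\label{lem:embed}
Let $\nu\ll\mu,1/\Delta$. Let $F$ have maximum degree at most $\Delta$, let $\varphi\colon F\to R$ be a homomorphism, and let $N$ be large in terms of $|F|$, $\mu$ and $\Delta$. Given sets $T_z\subseteq\varphi(z)$ of size at least $\mu N/2$, there is a copy of $F$ in $G$ with each vertex $z$ in $T_z$.
\end{lemma}

\begin{proof}
Embed the vertices one at a time. Choose each image to be adjacent to at least a $(\mu-\nu)$-fraction of the current candidates for each unembedded neighbor. All candidate sets keep size at least $(\mu-\nu)^\Delta\mu N/2$, and at most $\Delta\nu N+|F|$ choices are excluded at any step.
\end{proof}

\begin{lemma}\label{lem:inherit}
Let $\nu\ll\mu\ll\beta,\eta$ and $0<a\le1$. Suppose that every $\eta$-sparse set $I$ of $G$ with $|I|\ge\beta n$ contains a vertex with $\nd(v)+a|I|\le\tau n$. Then every $(\eta/2)$-sparse set $Y$ of $R$ with $|Y|\ge2\beta\ell$ contains a cluster with $\nd_R(V_i)+a|Y|\le(\tau+2\mu)\ell$.
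\end{lemma}

\begin{proof}
The union $I$ of the clusters in $Y$ has size at least $\beta n$. It spans at most $\eta|I|^2/2+(\mu+\nu)n|I|/2\le\eta|I|^2$ edges of $G$. Apply the hypothesis to $I$, and use \eqref{eq:Rdeg} and $|Y|/\ell\le|I|/n+\nu$.
\end{proof}

\subsection{Optimal cliques}

Fix $0<a\le1$, and let $J$ be a clique of $G$. A vertex is \emph{private} for $u\in J$ if $u$ is its only non-neighbor in $J$. Let $P(u)$ be the set of these vertices, so that $u\in P(u)$.

For a nonempty set $U$, we call $J$ \emph{optimal in $U$} if it is a largest clique of $G[U]$ and, subject to this, minimizes $\sum_{u\in J}\nd_G(u)$. The \emph{charge} $c(x)$ of a vertex $x\in V(G)$ is then its number of non-neighbors in $J$, increased by $a$ if $x\in U$ and this number is $1$. Counts of this type appear in Fajtlowicz's bound on the independence number~\cite{Faj} and in McDiarmid's proof of the fractional form of Reed's conjecture (see~\cite{MR}).

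\begin{prop}\label{prop:opt}
Let $J$ be optimal in $U$.
\begin{enumerate}[{\rm(i)}]
\item For each $u\in J$, the set $P(u)\cap U$ is independent, and $u$ minimizes $\nd$ on it.
\item Every $x\in U$ has $c(x)\ge1+a$, and
\[
\sum_{x\in V(G)}c(x)=\sum_{u\in J}\bigl(\nd(u)+a|P(u)\cap U|\bigr)\le|J|\rho_a(G).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $u$ by one vertex of $P(u)\cap U$, or by two adjacent ones, gives another clique in $U$. This proves (i), and hence the last inequality. Every vertex of $U$ has a non-neighbor in $J$, so its charge is $1+a$ or at least $2$.
\end{proof}

Given a partition $V(G)=A\cup B$, a clique is \emph{crossing} if it meets both parts.

\begin{prop}\label{prop:cross}
Let $r\ge3$ and $\tau=(1+a)n/(r-1+a)$, and let $G$ be an $n$-vertex graph with $\rho_a(G)<\tau$.
\begin{enumerate}[{\rm(i)}]
\item If a partition $V(G)=A\cup B$ has a crossing triangle, then it has a crossing $r$-clique. If also $a=1$, then some vertex of $A$ is linked to some vertex of $B$.
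\item Every set $U$ with $|U|>n-\tau$ contains $r-1$ vertices of some $r$-clique.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $J$ be a largest crossing clique, chosen to minimize $\sum_{u\in J}\nd(u)$. If $J\setminus\{u\}$ is crossing, then the proof of Proposition~\ref{prop:opt} gives $\nd(u)+a|P(u)|<\tau$.

Since $|J|\ge3$, there is at most one $v\in J$ such that $J\setminus\{v\}$ is not crossing. If there is none, put $Y=\emptyset$. Otherwise we may assume that $v\in B$ and $J\setminus\{v\}\subseteq A$, and we put $Y=P(v)\cap A$. The same proof gives $\nd(v)+a|P(v)\cap B|<\tau$, and $|Y|\le\nd(v)<\tau$.

Every vertex of $G$ has a non-neighbor in $J$. Therefore
\[
|J|\tau+a|Y|>\sum_{u\in J}\bigl(\nd(u)+a|P(u)|\bigr)\ge(1+a)n=(r-1+a)\tau,
\]
and so $|J|\ge r$. Now let $a=1$. If $|J|>r$, then any two vertices of $J$ are linked. If $|J|=r$, then the inequality shows that $Y\ne\emptyset$, and $J\setminus\{v\}$ is a link of $v$ and any vertex of $Y$.

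(ii) Let $J$ be optimal in $U$, and put $m=n-|U|<\tau$. By Proposition~\ref{prop:opt},
\[
|J|\tau>(1+a)(n-m)>(r-2)\tau,
\]
so $|J|\ge r-1$. We are done unless $|J|=r-1$ and $J$ has no common neighbor. In that case every vertex outside $U$ has charge at least $1$. This gives the contradiction $(r-1)\tau>(1+a)n-am>(r-1)\tau$.
\end{proof}

For two cliques $J$ and $X$, let $B(J,X)$ be the bipartite graph of non-edges between $J\setminus X$ and $X\setminus J$. For a component $Q$ of this graph, put $J_Q=V(Q)\cap J$ and $X_Q=V(Q)\cap X$. Then $(X\setminus X_Q)\cup J_Q$ is a clique, and we say that it arises by \emph{switching} $Q$. Any set of components can be switched at once. By connectivity, $Q$ has at least $|J_Q|+|X_Q|-1$ edges.

\section{Proof sketch of the main theorems}\label{sec:sketch}

Take a maximum $K_r$-tiling, an uncovered clique $J$ and a tile $X$. If there are fewer than $2|J|$ non-edges between $J$ and $X$, then switching can uncover vertices of $X$. Either these vertices enlarge $J$, or enough of them are private to make up the shortfall. Summing over all tiles, we find $u\in J$ and a set $P$ of vertices private for $u$ such that $\nd(u)+|P|$ is at least about $2n/r$.

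If $P$ spans an edge, then we can enlarge $J$. If $P$ is independent, then \eqref{eq:main} lets us replace $u$ by a vertex of much larger degree. (Exchanges that raise the degrees of uncovered vertices are also used in~\cite{Tre}.) The difficulty is that switching uses up $J$. We therefore perform the switches with other uncovered cliques. This costs a constant factor in the number of uncovered cliques, and only boundedly many improvements are possible. Hence the leftover is bounded.

For general $H$, we run the same count on a fractional tiling of the reduced graph. The vertices of dual weight zero play the role of the vertices that can be uncovered. In both settings, Proposition~\ref{prop:cross} supplies connectors, and absorption completes the factor.

\section{The case of cliques}\label{sec:clique}

Throughout this section $H=K_r$ and $a=1$.

\subsection{Bounding the number of uncovered vertices}

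Let $X$ be an $r$-clique and let $J$ be a clique disjoint from it. We say that $J$ \emph{releases} a set $S\subseteq X$ if $(X\cup J)\setminus S$ contains an $r$-clique.

\begin{lemma}[{\bf Exchange Lemma}]\label{lem:exchange}
If $1\le|J|<r$, then one of the following holds.
\begin{enumerate}[{\rm(i)}]
\item $J$ releases a set $S\subseteq X$ with $|S|\le2$ such that $J\cup S$ contains a clique of order $|J|+1$.
\item There is a set $Y\subseteq X$ with $\overline e(J,X)+|Y|\ge2|J|$ such that the vertices of $Y$ are private for distinct vertices of $J$, and $J$ releases $\{y\}$ for each $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\sum_Q\max\{|J_Q|-|X_Q|,0\}$, summed over the components of $B(J,X)$. Switching gives a clique of order $r+D$ in $X\cup J$, so $J$ releases every subset of $X$ of size at most $D$.

The private vertices in $X$ are the vertices of $X$ that have degree $1$ in $B(J,X)$. If $Q$ is a tree with $|X_Q|\ge|J_Q|\ge1$, then it has fewer than $2|X_Q|$ edges, so $X_Q$ contains a private vertex.

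Suppose that $D=0$. Form $Y$ by taking one private vertex of $X_Q$ from each tree $Q$ with $|X_Q|=|J_Q|$. Switching $Q$ releases this vertex. Every component contributes at least $2|J_Q|$ to $\overline e(J,X)+|Y|$, so (ii) holds.

Now let $D\ge1$, so that every single vertex of $X$ is released. If one of them is adjacent to all of $J$, then (i) holds. We may thus assume that every component meets $J$.

If $D=1$, form $Y$ by taking one private vertex of $X_Q$ from each tree $Q$ with $|X_Q|\ge|J_Q|$. The unique component with $|X_Q|<|J_Q|$ contributes at least $|V(Q)|-1$, and every other component contributes at least $|V(Q)|$. The total is at least $|J|+r-1\ge2|J|$.

Finally, let $D\ge2$. If two vertices of $X$ are private for the same vertex of $J$, then they satisfy (i). Otherwise let $Y$ consist of all private vertices in $X$. Then $\overline e(J,X)+|Y|\ge2r$.
\end{proof}

The \emph{score} of a clique $J$ is $\sum_{u\in J}(2n+d(u))$. Adding a vertex, or replacing one vertex by two, raises the score by at least $n$.

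\begin{lemma}\label{lem:improve}
Let $K=\lceil40r/\eps\rceil$ and $m\ge1$, let $n$ be large in terms of $r$, $\eps$ and $m$, and let $\rho(G)\le(2/r-\eps)n$. Suppose that some maximum $K_r$-tiling of $G$ leaves uncovered $Km$ disjoint nonempty cliques of score at least $s$. Then some maximum $K_r$-tiling leaves uncovered $m$ disjoint nonempty cliques of score at least $s+\eps n/2$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the tiling and $\mathcal J$ the family of cliques. By maximality, the members of $\mathcal J$ have fewer than $r$ vertices. Let $L$ be the set of uncovered vertices that lie in no member of $\mathcal J$.

A set of one or two vertices in a tile is \emph{popular} if at least $3m$ members of $\mathcal J$ release it, and \emph{unpopular} otherwise. A tile is \emph{exceptional} for $J\in\mathcal J$ if $J$ releases an unpopular set in it. There are at most $rn$ unpopular sets, and hence at most $3mrn$ pairs $(J,X)$ with $X$ exceptional for $J$. So at most $30mr/\eps$ members have more than $\eps n/10$ exceptional tiles. We call the other members \emph{typical}. There are at least $3m$ of them.

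We construct the new cliques in $m$ rounds. Each round uses at most three members of $\mathcal J$, two tiles of $\mathcal T$ and two vertices of $L$. In a given round, choose an unused typical member $J$. Let $\mathcal T'$ be the set of unused tiles of $\mathcal T$ that are not exceptional for $J$, and let $L'$ be the unused part of $L$. As $n$ is large,
\begin{equation}\label{eq:avail}
r|\mathcal T'|+|L'|\ge(1-r\eps/4)n.
\end{equation}

\begin{claim}
There is a set $S\subseteq L'\cup\bigcup\mathcal T'$ with $|S|\le2$ such that $S\cap X$ is empty or popular for each $X\in\mathcal T'$, and $J\cup S$ contains a clique of score at least $s+\eps n/2$.
\end{claim}

\begin{proof}
Every set of one or two vertices that $J$ releases from a tile of $\mathcal T'$ is popular. So we are done if Lemma~\ref{lem:exchange}(i) holds for some $X\in\mathcal T'$. We are also done if a vertex of $L'$ is adjacent to all of $J$.

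Otherwise, take a set $Y_X$ as in Lemma~\ref{lem:exchange}(ii) for each $X\in\mathcal T'$. For $u\in J$, let $P_u=P(u)\cap(L'\cup\bigcup_XY_X)$. Each vertex of $L'$ lies in some $P_u$ or has at least two non-neighbors in $J$. By \eqref{eq:avail},
\[
\sum_{u\in J}\bigl(\nd(u)+|P_u|\bigr)\ge2|J||\mathcal T'|+2|L'|\ge|J|\Bigl(\frac2r-\frac\eps2\Bigr)n.
\]
Hence some $u\in J$ satisfies $\nd(u)+|P_u|\ge\rho(G)+\eps n/2$. In particular $P_u\ne\emptyset$.

If $P_u$ contains two adjacent vertices, let $S$ consist of them and use them to replace $u$. This choice is allowed because $P_u$ has at most one vertex in each tile. If $P_u$ is independent, then some $x\in P_u$ has $\nd(x)+|P_u|\le\rho(G)$. Thus $d(x)\ge d(u)+\eps n/2$, and we take $S=\{x\}$.
\end{proof}

For each tile $X$ that meets $S$, choose an unused member $J_X\ne J$ of $\mathcal J$ that releases $S\cap X$, with different members for different tiles. Fewer than $3m$ members are excluded at each choice, so this is possible. Replace $X$ by an $r$-clique in $(X\cup J_X)\setminus S$. The tiling keeps its size, $J\cup S$ is now uncovered, and the cliques from earlier rounds remain uncovered. This completes the round.
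\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}(i)]
By increasing $C$, we may assume that $n$ is large. Let $t=\lceil6r/\eps\rceil$, and suppose that a maximum tiling misses at least $K^t$ vertices. Regard $K^t$ of them as cliques of order $1$, and apply Lemma~\ref{lem:improve} $t$ times. We obtain a maximum tiling and an uncovered clique of score at least $3rn$. Such a clique has at least $r$ vertices, a contradiction.
\end{proof}

\subsection{Covering the remaining vertices}

Let $r\ge3$. Call an $n$-vertex graph $G$ \emph{$\eps$-good} if $\rho(G)\le(2/r-\eps)n$ and, when $r=3$, it satisfies the extra assumption of Theorem~\ref{thm:clique}(ii). Deleting at most $\eps n/2$ vertices from an $\eps$-good graph leaves an $(\eps/2)$-good graph.

\begin{prop}\label{prop:goodcross}
If $G$ is $\eps$-good and $V(G)=A\cup B$ is a partition into nonempty sets, then some vertex of $A$ is linked to some vertex of $B$.
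\end{prop}

\begin{proof}
By Proposition~\ref{prop:cross}(i), it suffices to find a crossing triangle. If $\delta(G)>n/2$, then $G$ is connected and every edge lies in a triangle, so we are done. This covers all $r\ge4$.

So let $r=3$, let $v\in A$ have degree more than $2n/3$, and suppose that no triangle is crossing. As $\delta(G)>n/3$, every edge at $v$ lies in a triangle. Hence $N(v)\subseteq A$ and $|B|<n/3$. As $\alpha(G)<n/3<\delta(G)$, every vertex lies in a triangle, so $B$ contains one.

Let $J$ be optimal in $B$, and put $i=|J|\ge3$. Each vertex of $A$ has at most one neighbor in $J$. Proposition~\ref{prop:opt} now gives
\[
i\rho(G)\ge2|B|+(i-1)|A|=(i-1)n-(i-3)|B|\ge2in/3,
\]
a contradiction.
\end{proof}

In the next proof, every vertex can replace linearly many others, and this confines the obstructions to boundedly many classes. Related arguments are the sink-set bounds of~\cite{SZ,GGWZ} and the partition into closed sets in~\cite{Han}.

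\begin{lemma}\label{lem:connect}
There is $t=t(r,\eps)$ such that any two vertices $x,y$ of a sufficiently large $\eps$-good graph $G$ have a connector of size at most $t$.
\end{lemma}

\begin{proof}
Let $|W|\le\eps n/4$. By Theorem~\ref{thm:clique}(i), $G-W$ has a $K_r$-tiling with at least $(1/r-\eps/4)n$ tiles. A vertex has two or more non-neighbors in at most $\rho(G)/2\le(1/r-\eps/2)n$ tiles. Writing $X_z$ for the tile containing $z$, we obtain the following.
\begin{itemize}
\item[$(*)$] For every $u\in W$, at least $\eps n/4$ covered vertices $z$ satisfy $X_z\setminus\{z\}\subseteq N(u)$.
\end{itemize}

Put $p=\lfloor4/\eps\rfloor+1$. Define a graph $\Gamma$ on $V(G)$ by joining two vertices if they have $5rp^2$ pairwise disjoint links.

We claim that $\alpha(\Gamma)<p$. Suppose that $u_1,\dots,u_p$ are independent in $\Gamma$. Let $W$ consist of these vertices together with a maximal family of disjoint links for each pair of them. Then $W$ has bounded size and meets every link of every pair. By $(*)$ and the pigeonhole principle, some $z$ serves two of the $u_i$. Then $X_z\setminus\{z\}$ is a link of these two that avoids $W$, a contradiction.

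Thus $\Gamma$ has fewer than $p$ components, and its shortest paths have fewer than $2p$ vertices. Take a maximal independent set of $\Gamma$, and connect its vertices within each component by shortest paths. This gives a dominating set $D$ of size at most $2p^2$ that induces a connected subgraph in each component.

Call a component \emph{large} if it has at least $\eps n/(8p)$ vertices. The union $W_0$ of the other components has size at most $\eps n/8$. We now choose at most $p$ \emph{special pairs}, each with a link. At every step, $W$ is the union of $W_0\cup D\cup\{x,y\}$ and the pairs and links chosen so far.
\begin{enumerate}[{\bf Step 1}]
\item By $(*)$, pair $x$ with a vertex outside $W$, using a link outside $W$. Then do the same for $y$. Both new vertices lie in large components.
\item As long as the special pairs do not connect all the large components, split these components into two nonempty groups with no special pair between them. Apply Proposition~\ref{prop:goodcross} to the corresponding partition of $G-W$. This gives a new special pair and its link.
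\end{enumerate}

The edges of $\Gamma$ and the special pairs now contain a path $x=z_0,z_1,\dots,z_k=y$ whose vertices lie in $D$ or in special pairs. It has at most $4p^2$ vertices, and it avoids the chosen links.

For each edge of $\Gamma$ on this path that is not a special pair, greedily choose a link. At most $4rp^2$ vertices have to be avoided at any point. So we obtain pairwise disjoint links $S_j$ of $z_{j-1}$ and $z_j$, all disjoint from the path. Put $S=\{z_1,\dots,z_{k-1}\}\cup\bigcup_jS_j$. The cliques $S_j\cup\{z_{j-1}\}$ partition $S\cup\{x\}$, and the cliques $S_j\cup\{z_j\}$ partition $S\cup\{y\}$. Finally, $|S|\le4rp^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}(ii)]
Lemma~\ref{lem:connect}, with $\eps/2$ in place of $\eps$, applies to $G-W$ whenever $|W|\le\eps n/2$. By Corollary~\ref{cor:absorb}, there is a $\zeta$-absorbing set $A$ with $|A|\le\eps n/2$, where $\zeta=\zeta(r,\eps)>0$. By part (i), some $K_r$-tiling of $G-A$ misses a set $L$ of bounded size. Since $r\mid n$, we have $r\mid|A\cup L|$. So $G[A\cup L]$ has a $K_r$-factor.
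\end{proof}

\section{Almost perfect $H$-tilings}\label{sec:almost}

\subsection{The fractional tiling lemma}

Let $r\ge2$, $0<a\le1$ and $\chi=r-1+a$. A \emph{bottle} is an $r$-clique with one distinguished vertex, its \emph{neck}. It puts load $a$ on its neck and load $1$ on each of its other vertices. A \emph{fractional tiling} gives the bottles nonnegative weights so that each vertex $x$ receives total weighted load $\lambda(x)\le1$. Its \emph{defect} is $\sum_x(1-\lambda(x))$.

\begin{lemma}[{\bf Fractional Tiling Lemma}]\label{lem:frac}
Let $G$ be an $n$-vertex graph, let $E\subseteq V(G)$, and let $s,b\ge0$. Suppose that every $K_r$-free subset of $E$ has at most $b$ vertices, and that every independent set $I$ disjoint from $E$ contains a vertex $v$ with
\[
\nd(v)+a|I|\le(1+a)n/\chi+s.
\]
Then $G$ has a fractional tiling with defect at most $r^2(s+2b)/a$.
\end{lemma}

\begin{proof}
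Take a fractional tiling of maximum total weight $k$. Its defect is $D=n-\chi k$. Let $w\colon V(G)\to[0,\infty)$ be an optimal solution of the dual linear program. Then every $r$-clique $X$ satisfies
\begin{equation}\label{eq:dual}
f(X):=\sum_{x\in X}w(x)-(1-a)\max_{x\in X}w(x)\ge1.
\end{equation}
Since $a>0$, this expression is strictly increasing in each $w(x)$.

Let $Z=\{x:w(x)=0\}$. By complementary slackness, $\lambda(x)=1$ outside $Z$. Moreover, every bottle $X$ of positive weight has $f(X)=1$, and its neck maximizes $w$ on $X$. (When $a=1$ the neck plays no role, and we choose it in this way.) In particular, the neck is not in $Z$.

By \eqref{eq:dual}, $Z$ is $K_r$-free, so $|Z\cap E|\le b$. If $Z\subseteq E$, then $D\le b$ and we are done. Otherwise let $J$ be optimal in $Z\setminus E$, and put $i=|J|\le r-1$. Take the charges $c(x)$ defined by $J$, and add $2$ to the charge of each vertex of $Z\cap E$. By Proposition~\ref{prop:opt} and the hypothesis, $c(x)\ge1+a$ on $Z$ and
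\begin{equation}\label{eq:upper}
\sum_xc(x)\le i\bigl((1+a)n/\chi+s+2b\bigr).
\end{equation}

\begin{claim}
For each bottle $X$ of positive weight, the charges of its vertices, weighted by the loads of $X$, sum to at least $(1+a)i$.
\end{claim}

\begin{proof}
A vertex of $X\cap Z$ is not the neck, so it contributes at least $1+a$. This accounts for the vertices of $X\cap J$. It remains to show that $X_Q$ contributes at least $(1+a)|J_Q|$ for each component $Q$ of $B(J,X)$.

If $|X_Q|>|J_Q|$, then $Q$ has at least $2|J_Q|$ edges, of which at most $|J_Q|$ meet the neck. The bound follows.

If $|X_Q|\le|J_Q|$, then replacing $X_Q$ by equally many vertices of $J_Q\subseteq Z$ gives an $r$-clique. This cannot decrease $f$, so $X_Q\subseteq Z$. If $|X_Q|<|J_Q|$, we could replace the neck as well, which would decrease $f$. Hence $|X_Q|=|J_Q|$, and the bound follows again.
\end{proof}

Write $c(x)=\lambda(x)c(x)+(1-\lambda(x))c(x)$ and apply the claim. We get $\sum_xc(x)\ge(1+a)(ik+D)$. Together with \eqref{eq:upper}, this gives
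\[
s+2b\ge(1+a)\Bigl(k+\frac Di-\frac n\chi\Bigr)\ge D\Bigl(\frac1{r-1}-\frac1\chi\Bigr)\ge\frac{aD}{r^2}.\qedhere
\]
\end{proof}

\subsection{Passing to an $H$-tiling}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $h=|H|$ and $\chi=\ccr(H)$, and choose
\[
1/n\ll\nu\ll\mu\ll\beta\ll\eta,1/h.
\]
Let $R$ be the reduced graph given by Lemma~\ref{lem:reg}. Put $\theta=((1+a)/\chi+\xi+2\mu)\ell$, and let $E$ be the set of clusters with $\nd_R(V_i)>\theta$. By Lemma~\ref{lem:inherit}, $E$ has no $(\eta/2)$-sparse subset of size at least $2\beta\ell$.

Every $K_r$-free graph on $m$ vertices has an $(\eta/2)$-sparse set of size at least $\eta^{r-2}m$. This is trivial for $r=2$. For larger $r$, either the whole vertex set is sparse, or we apply induction to a neighborhood of size more than $\eta m$. Thus every $K_r$-free subset of $E$ has size at most $b=2\beta\eta^{-r}\ell$.

Every independent set $Y$ of $R$ disjoint from $E$ contains a cluster with $\nd_R(V_i)+a|Y|\le\theta+2\beta\ell$. This follows from Lemma~\ref{lem:inherit} if $|Y|\ge2\beta\ell$, and from the definition of $E$ otherwise. Apply Lemma~\ref{lem:frac} with $s=(\xi+2\mu+2\beta)\ell$. It gives a fractional tiling of $R$ with defect at most $(\eta/2+r^2\xi/a)\ell$.

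As in~\cite{Kom}, let $H^*$ be the complete $r$-partite graph with $r-1$ classes of size $h-\sigma$ and one class of size $(r-1)\sigma=a(h-\sigma)$. It has an $H$-factor: take $r-1$ copies of $H$, put their classes of size $\sigma$ together, and permute their other classes cyclically.

For each bottle of weight $y$, greedily remove $\lfloor(1-\mu)yN/(h-\sigma)\rfloor$ copies of $H^*$ from its clusters, placing the class of size $a(h-\sigma)$ in the neck. Every cluster retains at least $\mu N$ vertices throughout, so Lemma~\ref{lem:embed} provides all these copies. The number of bottles is bounded, so rounding loses $O(1)$ vertices. The number of uncovered vertices is therefore at most
\[
(\nu+\mu+\eta/2+r^2\xi/a)n+O(1)\le(\eta+r^2\xi/a)n.\qedhere
\]
\end{proof}

\section{Perfect $H$-tilings}\label{sec:perfect}

In this section we prove Theorem~\ref{thm:perfect}. Let $h=|H|$ and $\chi=\chi^*(H)$, and choose $1/n\ll\nu\ll\mu\ll\eps,1/h$. Let $R$ be the reduced graph given by Lemma~\ref{lem:reg}.

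Single vertices are sparse sets, so every vertex of $G$ satisfies
\begin{equation}\label{eq:mindeg}
\nd(v)\le\bigl((1+a)/\chi-\eps\bigr)n.
\end{equation}
For independent sets of $R$ of size at least $\eps\ell/4$, use Lemma~\ref{lem:inherit} with $\eta=\eps$ and $\beta=\eps/8$. For smaller ones, use \eqref{eq:Rdeg} and \eqref{eq:mindeg}. As $r\ge4$, we obtain
\begin{equation}\label{eq:rhoR}
\rho_a(R)<(1+a)\ell/\chi\le\ell/2.
\end{equation}
In particular $\delta(R)>\ell/2$, so every partition of $V(R)$ into two nonempty parts has a crossing triangle.

\subsection{Connecting the clusters}

If $\mathrm{hcf}(H)=1$, call two clusters \emph{joined} when they lie in a common $r$-clique of $R$. Otherwise $a=1$, and we call two clusters joined when they are linked in $R$. By Proposition~\ref{prop:cross}(i), the joined pairs form a connected graph on $V(R)$.

A \emph{gadget} is a graph $F$ with two roots $z,z'$ such that both $F-z$ and $F-z'$ have $H$-factors. The \emph{basic gadget} is the complete $r$-partite graph with class sizes $h+1,h,\dots,h$, with both roots in the first class.

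\begin{prop}\label{prop:gadget}
There is a gadget $F$, depending only on $H$, with the following property. For any joined clusters $V_i$ and $V_j$, some homomorphism $F\to R$ maps $z$ to $V_i$ and $z'$ to $V_j$.
\end{prop}

\begin{proof}
If $\mathrm{hcf}(H)\ne1$, take the basic gadget. Map $z'$ to $V_j$, the rest of the first class to $V_i$, and the other classes to the clusters of a link.

If $\mathrm{hcf}(H)=1$, we use the divisibility argument of K\"uhn and Osthus~\cite{KO}. For a large integer $q$, take $q$ disjoint copies of $H$ in each of its proper colorings with colors $1,\dots,r$. By symmetry, every color appears the same number $m$ of times.

Interchanging colors $1$ and $2$ in one copy transfers the difference between their class sizes from color $1$ to color $2$. These differences occur with both signs and have greatest common divisor $1$. So, if $q$ is large enough, we can also obtain the class sizes $m-1,m+1,m,\dots,m$.

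Let $F$ be the complete $r$-partite graph with class sizes $m,m+1,m,\dots,m$, with $z$ in the first class and $z'$ in the second. It is a gadget, and it maps as required to an $r$-clique containing $V_i$ and $V_j$.
\end{proof}

\subsection{Connecting arbitrary vertices}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Let $\gamma=\mu/(5M)$, where $M$ is given by Lemma~\ref{lem:reg}. Let $|W|\le\gamma n$, and let $x$ and $y$ be distinct vertices outside $W$. Note that $|W|+2\le\mu N/2$.

Let $U_x$ be the set of clusters in which $x$ has at least $\mu N$ neighbors. By \eqref{eq:mindeg},
\[
\ell-|U_x|\le(\nd(x)/n+\mu+\nu)\ell<(1+a)\ell/\chi.
\]
By \eqref{eq:rhoR} and Proposition~\ref{prop:cross}(ii), there are an $r$-clique $Q_x$ of $R$ and a cluster $C_x\in Q_x$ with $Q_x\setminus\{C_x\}\subseteq U_x$. Define $Q_y$ and $C_y$ in the same way, and take a path of joined pairs from $C_x$ to $C_y$.

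Form a chain of gadgets $F_1,\dots,F_k$, where $F_j$ has roots $z_{j-1},z_j$ and the gadgets are otherwise disjoint. Let $F_1$ and $F_k$ be basic. Between them, use one gadget from Proposition~\ref{prop:gadget} for each pair on the path, together with its homomorphism to $R$. Map the first class of $F_1-z_0$ to $C_x$, and its other classes to the other clusters of $Q_x$. Map $F_k-z_k$ to $Q_y$ similarly.

We obtain a homomorphism to $R$ from the chain with $z_0$ and $z_k$ deleted. This graph has maximum degree bounded in terms of $H$, and order at most some $t=t(H,M)$. By Lemma~\ref{lem:embed}, we can embed it outside $W\cup\{x,y\}$, with the neighbors of $z_0$ in $N(x)$ and the neighbors of $z_k$ in $N(y)$.

Let $S$ be its image, and put $z_0=x$ and $z_k=y$. The graphs $F_j-z_j$ partition $S\cup\{x\}$, and the graphs $F_j-z_{j-1}$ partition $S\cup\{y\}$. Hence $S$ is an $(x,y)$-connector.

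By Corollary~\ref{cor:absorb}, $G$ has a $\zeta$-absorbing set $A$ with $|A|\le\gamma n\le\eps n$, where $\zeta=\zeta(H,\eps)>0$. Every $\eps$-sparse set $I$ of $G-A$ contains a vertex $v$ with
\[
\nd_{G-A}(v)+a|I|\le\bigl((1+a)/\chi-\eps\bigr)n\le(1+a)(n-|A|)/\chi.
\]
Let $H'=H$ if $\mathrm{hcf}(H)=1$. Otherwise let $H'$ be the complete $r$-partite graph with classes of size $h$. In both cases $H'$ has an $H$-factor and $\ccr(H')=\chi$.

Apply Theorem~\ref{thm:almost} to $H'$ and $G-A$, with $\xi=0$ and $\eta=\min\{\eps,\zeta\}$. This gives an $H$-tiling of $G-A$ that misses a set $L$ of at most $\zeta n$ vertices. Since $h\mid n$, the graph $G[A\cup L]$ has an $H$-factor, which completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

With $a=1$, $E=\emptyset$ and $s=b=0$, Lemma~\ref{lem:frac} shows that $\rho(G)\le2n/r$ forces a fractional $K_r$-factor for every $n$. This inequality cannot be relaxed for even one independent set.

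To see this, let $n=rk$ and $1\le j<k$. Take an independent set $A$ of size $j$ and a clique of order $2k-j$, and join $A$ completely to $j-1$ vertices of the clique. Add $r-2$ independent sets of size $k$, each joined to all vertices outside it. The quantity $|I|+\min_{v\in I}\nd(v)$ equals $2k+1$ for $I=A$, and it is at most $2k$ for every other independent set. In a fractional $K_r$-factor, every clique of positive weight would meet all the added sets. We would then have a fractional perfect matching on the first $2k$ vertices, although $A$ has only $j-1$ neighbors among them. Thus \eqref{eq:main} is asymptotically sharp at each size of $I$.

Our results on integral tilings have error terms. In particular, they do not recover the exact bound of Theorem~\ref{thm:KK} or the constant leftover of~\cite{GGWZ}, and they do not prove the exact conjectures in~\cite{BKT,King}. Some error term is needed in Theorem~\ref{thm:clique}(ii). For $k\ge3$, the complement of the disjoint union of $K_{3,2k-3}$ and $r-2$ copies of $K_k$ has $\rho=2k$ but no $K_r$-factor. We do not know whether, for $r\ge4$, the term $\eps n$ in \eqref{eq:main} can be replaced by a constant depending only on $r$.

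\end{document}
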